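\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\FF}{{\mathfrak F}}
\newcommand{\rr}{{\mathfrak r}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title[Jordan operator algebras]{Jordan operator algebras: approximate identities from resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Wang proved that a Jordan operator algebra with a Jordan contractive approximate identity has one which satisfies $\|1-2e_t\|\leq 1$ and works for the associative product of every generated $C^*$-algebra. We deduce this from one algebraic identity and one resolvent estimate, without second duals, $M$-ideal theory or fractional powers. The same estimate gives their Kaplansky density theorem for real positive elements. We also give a short proof of their abstract characterization of Jordan operator algebras, and correct their description of hereditary subalgebras.
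\end{abstract}

\maketitle

\section{Introduction}

A \emph{Jordan operator algebra} is a closed subspace $A$ of a $C^*$-algebra which contains $a\circ b=\frac12(ab+ba)$ whenever it contains $a$ and $b$. A net of contractions $(e_t)$ in $A$ is a \emph{J-cai} if $e_t\circ a\to a$ for each $a\in A$. It is a \emph{partial cai} if $e_ta\to a$ and $ae_t\to a$ in every $C^*$-algebra containing $A$ as a Jordan subalgebra. Here `cai' stands for contractive approximate identity.

Much of the theory of Blecher and Wang \cite{BW} rests on the following result, which they single out in their introduction and which we take as their main theorem: if $A$ has a J-cai, then it has a partial cai with $\|1-2e_t\|\leq1$, and in particular a real positive one. The full statement \cite[Lemma 2.6 and Theorem 2.8]{BW} also says that $A$ is an $M$-ideal in its unitization, and includes a Kaplansky density theorem for real positive elements.

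For associative algebras the existence of such a cai is Read's theorem \cite{Read}. The shortest earlier proofs known to us are those of Blecher \cite{Bnpi} and of Blecher and Ozawa \cite[Section 5]{BOZ}. The first obtains a peak interpolation lemma from the proximinality of $M$-ideals. It then takes a weak* limit in the bidual, returns to the algebra by Mazur's theorem, and finishes with $n$th roots and von Neumann's inequality. The second also depends on best approximation from $M$-ideals; it applies to a wider class of Banach algebras and gives the density theorem. To apply these arguments in the Jordan case, Blecher and Wang first construct a partial cai from a J-cai, by way of the bidual and the maximal $C^*$-cover.

We replace all of this by two observations. First, a J-cai already is a partial cai, because of the identity \eqref{sq} below. Second, if the indices $t_n$ are taken far enough out, then
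\[
\bigl(1+(1-e_{t_0})+\cdots+(1-e_{t_{n-1}})\bigr)^{-1}
\]
converges in norm to an element of the required kind. The scalar part of this inverse is $1/(n+1)$, which vanishes in the limit, and consecutive inverses differ by $O(1/n^2)$.

The construction has classical ancestors. Summing functions of positive real part and then inverting is Fatou's method of making peak functions (see \cite{BL} for a noncommutative use of it). Choosing each new $e_t$ to absorb the nonscalar part of the preceding inverse is the device of Cohen's factorization theorem \cite{Coh}. That device was used to improve approximate identities by Sinclair \cite{Sin}, and appears in \cite[Section 4]{BOZ} and \cite[Section 2.5]{BW}. We have not found either observation above in the literature.

\subsection{Structure of the paper}
Section 2 contains the entire proof of the main theorem, Theorem \ref{main}. The approximate identities need only the Neumann series and the order structure of a $C^*$-algebra. The assertions which mention the bidual need in addition the theorems of Alaoglu, Goldstine and Mazur.

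The last two sections are supplements, on the other two results highlighted in the introduction of \cite{BW}. Section 3 proves the operator space characterization of Jordan operator algebras. Section 4 treats hereditary subalgebras, where the original statement needs a small correction. No result of \cite{BW} is used in any proof.

\subsection{Notation and general facts}
Let $A\neq(0)$ be a closed Jordan subalgebra of a $C^*$-algebra $B$. Adjoining an identity if necessary, we suppose that $B$ is unital. Write $A^1=A+\Cdb1$ and $\re x=\frac12(x+x^*)$, and let $C^*_B(A)$ be the $C^*$-algebra generated by $A$. Both $A$ and $A^1$ are closed under powers, and $A^1\circ A\subset A$. Put
\[
\FF_A=\{x\in A:\|1-x\|\leq1\},\qquad \rr_A=\{x\in A:\re x\geq0\}.
\]
Thus $\frac12\FF_A=\{x\in A:\|1-2x\|\leq1\}\subset\Ball(A)$. Expanding $(1-x)^*(1-x)$ and $(1-x)(1-x)^*$ shows that, for $x\in B$,
\begin{equation}\label{F}
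\|1-x\|\leq1\quad\Longrightarrow\quad x^*x\leq2\re x\ \text{ and }\ xx^*\leq2\re x .
\end{equation}
In particular $\FF_A\subset\rr_A$. We identify $A^{**}$ with the weak* closure of $A$ in the von Neumann algebra $B^{**}$, whose Jordan product it inherits. The weak* closed sets $\FF_{A^{**}}$ and $\rr_{A^{**}}$ are defined by the formulas above.

\section{Contractive approximate identities and real positivity}

\subsection{Jordan and partial approximate identities}

\begin{lemma}\label{jcai}
Every J-cai $(e_t)$ for $A$ is a cai for $C^*_B(A)$. Since $B$ is arbitrary, every J-cai is a partial cai.
\end{lemma}

\begin{proof}
Put $h_t=1-e_t$, so that $\|h_t\|\leq2$ and $h_t\circ a\to0$ for $a\in A$. Then
\begin{equation}\label{sq}
h_ta^2=h_t\circ a^2+(h_t\circ a)\,a-a\,(h_t\circ a)\longrightarrow0,\qquad a\in A .
\end{equation}
The squares span a dense subspace of $A$, since $2a=\lim_t\,((e_t+a)^2-e_t^2-a^2)$. Hence $h_ta\to0$ for all $a\in A$, and then $ah_t=2h_t\circ a-h_ta\to0$. By \eqref{F} applied to $h_t$,
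\[
\|h_ta^*\|^2=\|ah_t^*h_ta^*\|\leq2\|ah_ta^*\|\to0,\qquad
\|a^*h_t\|^2\leq2\|a^*h_ta\|\to0 .
\]
The products of elements of $A\cup A^*$ span a dense subspace of $C^*_B(A)$, so the result follows.
\end{proof}

\subsection{Resolvents}
The next fact is well known.

\begin{lemma}\label{inv}
Let $\mu>0$, and let $g\in\mu1+A$ satisfy $\re g\geq1$. Then $g$ is invertible, $g^{-1}\in\mu^{-1}1+A$, and $\|1-2g^{-1}\|\leq1$. In particular $\|g^{-1}\|\leq1$.
\end{lemma}

\begin{proof}
For small $s>0$ we have $\|1-sg\|^2\leq1-2s+s^2\|g\|^2<1$. So $g^{-1}=s\sum_{k\geq0}(1-sg)^k\in A^1$, and $1-\mu g^{-1}=g^{-1}\circ(g-\mu1)\in A$. Finally
\[
(g-2)^*(g-2)=g^*g-4(\re g-1)\leq g^*g,
\]
which says that $(g-2)g^{-1}$ is a contraction.
\end{proof}

We now remove the scalar part of $g^{-1}$, while hardly changing its action on a given finite set.

\begin{proposition}\label{key}
Suppose that $A$ has a J-cai $(e_t)$, and let $g$ be as in Lemma {\rm\ref{inv}}. For every finite set $F\subset A$ and $\varepsilon>0$ there is $y\in\frac12\FF_A$ with
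\[
\|(g^{-1}-y)b\|+\|b(g^{-1}-y)\|\leq\varepsilon,\qquad b\in F .
\]
\end{proposition}

\begin{proof}
Again put $h_t=1-e_t$. Since $\re h_t\geq0$, the element $g+h_t$ satisfies the hypotheses of Lemma \ref{inv} with $\mu+1$ in place of $\mu$. Let $r=g^{-1}$ and $r_t=(g+h_t)^{-1}$; these are contractions. We have $r-r_t=r_th_tr$ and $r_t=r-rh_tr_t$, so that
\[
r-r_t=rh_tr-(rh_t)\,r_t\,(h_tr).
\]
Because $r\in\mu^{-1}1+A$, Lemma \ref{jcai} shows that $rh_t$ and $h_tr$ both equal $\mu^{-1}h_t+o(1)$, where $o(1)$ denotes a net tending to $0$ in norm. Therefore
\begin{equation}\label{est}
g^{-1}-(g+h_t)^{-1}=\mu^{-2}\,(h_t-h_tr_th_t)+o(1).
\end{equation}
The right side has norm at most $6\mu^{-2}+o(1)$. By Lemma \ref{jcai} it tends to $0$ when multiplied on either side by a fixed $b\in A$.

Set $g_0=g$. Given $g_n\in(\mu+n)1+A$ with $\re g_n\geq1$, apply \eqref{est} to $g_n$. This lets us choose $g_{n+1}=g_n+h_{t_n}$ so that $d_n=g_n^{-1}-g_{n+1}^{-1}$ satisfies
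\[
\|d_n\|\leq\frac{7}{(\mu+n)^2},\qquad
\|d_nb\|+\|bd_n\|\leq\frac{\varepsilon}{2^{n+1}}\quad(b\in F).
\]
Then $g_n^{-1}$ converges in norm to $y=g^{-1}-\sum_{n\geq0}d_n$, and $y$ satisfies the stated inequality. By Lemma \ref{inv}, $g_n^{-1}$ is within $1/(\mu+n)$ of $A$, and $\|1-2g_n^{-1}\|\leq1$. Hence $y\in A$ and $\|1-2y\|\leq1$.
\end{proof}

\subsection{The main theorem}
The following contains Lemma 2.6 and Theorem 2.8 of \cite{BW}, and hence also Read's theorem.

\begin{theorem}\label{main}
For a nonzero closed Jordan subalgebra $A$ of a $C^*$-algebra $B$, the following are equivalent:
\begin{itemize}
\item[(i)] $A$ has a J-cai.
\item[(ii)] $A$ has a partial cai in $\frac12\FF_A$.
\item[(iii)] $A^{**}$ has an identity $p$ of norm $1$ for the Jordan product.
\end{itemize}
In this case:
\begin{itemize}
\item[(1)] Every J-cai is a partial cai and a cai for $C^*_B(A)$, and converges weak* to $p$. Moreover $p$ is the identity of $C^*_B(A)^{**}$, and is an open projection in $B^{**}$.
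\item[(2)] $A$ is an $M$-ideal in $A^1$.
\item[(3)] $\FF_A$ is weak* dense in $\FF_{A^{**}}$, and $\rr_A$ is weak* dense in $\rr_{A^{**}}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) \ Take $g=1$ in Proposition \ref{key}. The elements $y$, indexed by the pairs $(F,\varepsilon)$, form a J-cai in $\frac12\FF_A$. This is a partial cai by Lemma \ref{jcai}. The converse is trivial.

(iii) $\Rightarrow$ (i) \ This is the usual convexity argument. By Goldstine's theorem some net $(x_s)$ in $\Ball(A)$ tends weak* to $p$, and then $x_s\circ a\to a$ weakly for $a\in A$. By Mazur's theorem any tuple $(a_1,\dots,a_k)$ from $A$ is in the norm closure of the convex set $\{(x\circ a_1,\dots,x\circ a_k):x\in\Ball(A)\}$.

(i) $\Rightarrow$ (iii) and (1) \ Let $p$ be the identity of $C^*_B(A)^{**}$. Every cai for $C^*_B(A)$ tends weak* to $p$. Taking an increasing positive cai shows that $p$ is open. Taking a J-cai $(e_t)$ for $A$, as Lemma \ref{jcai} permits, shows that $p\in A^{**}$.

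(2) \ We have $(A^1)^{**}=A^{**}+\Cdb(1-p)$. This is an $\ell^\infty$-direct sum, since $\eta=p\eta p$ for $\eta\in A^{**}$. So $A$ is an $M$-ideal in $A^1$, by definition.

(3) \ By the decomposition in (2), $\FF_{A^{**}}=p-\Ball(A^{**})$. By Goldstine's theorem it is therefore enough, for the first assertion, to show that $p-a$ is in the weak* closure of $\FF_A$ whenever $a\in A$ and $\|a\|<1$. Put $g=2(1-a)^{-1}$, which lies in $2\cdot1+A$. We have $\re g\geq1$, because
\[
(1-a)^*(\re g-1)(1-a)=1-a^*a\geq0 .
\]
Proposition \ref{key} gives a net $(x_s)$ in $\FF_A$ with $x_sb\to2g^{-1}b=(1-a)b$ for all $b\in A$. A weak* cluster point $\eta$ of this bounded net satisfies $\eta e_t=(1-a)e_t$ for all $t$. Letting $e_t\to p$ gives $\eta=p-a$.

Finally let $\eta\in\rr_{A^{**}}$. For $s>0$ put $c_s=1+s^2\|\eta\|^2$. Since $\re\eta\geq0$ we have $\|p-s\eta\|\leq\sqrt{c_s}\leq c_s$. Hence
\[
\frac{\eta+s\|\eta\|^2p}{c_s}=\frac1s\Bigl(p-\frac{p-s\eta}{c_s}\Bigr)\in\frac1s\,\FF_{A^{**}} .
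\]
By the first assertion this element is in the weak* closure of $\frac1s\FF_A\subset\rr_A$. It tends to $\eta$ in norm as $s\to0$.
\end{proof}

\begin{remark}
For $A$ as in the theorem, no unitization theorem is needed to see that $\FF_A$ is independent of $B$. Indeed $x\in A$ lies in $\FF_A$ if and only if $\|p-x\|\leq1$. Also $\|p-x\|=\sup_t\|e_t-e_t\circ x\|$, since $e_t-e_t\circ x=e_t\circ(p-x)$ tends weak* to $p-x$. So the net in (ii) is real positive in every containing $C^*$-algebra.
\end{remark}

\section{The characterization of Jordan operator algebras}

A bilinear map $m$ on operator spaces is \emph{completely contractive}, in the sense of Christensen and Sinclair, if
$\|[\sum_km(a_{ik},b_{kj})]\|\leq\|[a_{ij}]\|\,\|[b_{ij}]\|$
for all matrices $[a_{ij}]$ and $[b_{ij}]$. Theorem 2.1 of \cite{BW} characterizes unital Jordan operator algebras by means of such maps. Its proof combines the injective envelope, the extension theorem for bilinear maps, the nonassociative Blecher--Ruan--Sinclair theorem and a Banach--Stone theorem. The approximately unital case \cite[Theorem 2.3]{BW} is then obtained in the bidual. A different characterization, also through the injective envelope, is in \cite[Section 2]{BN}.

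We treat both cases at once. We quote only the factorization theorem of Christensen, Sinclair, Paulsen and Smith (\cite{CS,PS}; see \cite[Theorem 1.5.7]{BLM}), in this form:
\begin{quote}
If $X$ is a subspace of a $C^*$-algebra $C$ and $u:X\times X\to B(H)$ is completely contractive, then $u(a,b)=\alpha(a)\rho(b)V$ for a $*$-representation $\rho:C\to B(K)$, a contraction $V:H\to K$, and a linear contraction $\alpha:X\to B(K,H)$.
\end{quote}
Cutting down to the closed span of $\rho(C)K$, we may take $\rho$ to be nondegenerate. The strategy of factorizing repeatedly and passing to a limit is not new; as we recall it, it goes back to the original treatment of the associative case \cite{BRS}. The estimate which makes it short here is \eqref{defect}.

\begin{theorem}\label{char}
Let $A$ be a closed subspace of a $C^*$-algebra $C$, containing a cai $(e_t)$ for $C$. Let $m:A\times A\to C$ be completely contractive. Suppose that for all $a\in A$ we have $m(a,a)\in A$, $m(e_t,a)\to a$ and $m(a,e_t)\to a$. Then there is a complete isometry $\Phi:A\to B(L)$, for a Hilbert space $L$, with
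\[
\Phi\bigl(\tfrac12(m(a,b)+m(b,a))\bigr)=\Phi(a)\circ\Phi(b),\qquad a,b\in A .
\]
If $A$ contains an identity of $C$ then $\Phi$ is unital. If $A=A^*$ then $\Phi$ preserves adjoints, so that $\Phi(A)$ is a JC*-algebra.
\end{theorem}

\begin{proof}
Let $\pi:C\to B(H)$ be a nondegenerate $*$-representation, and factor $\pi(m(a,b))=\alpha(a)\rho(b)V$ as above. Both $\pi(e_t)$ and $\rho(e_t)$ tend strongly to the identity. Let $T$ be a weak* cluster point of $(\alpha(e_t))$. Putting $e_t$ in each variable in turn gives
\[
\pi(a)=\alpha(a)V=T\rho(a)V,\qquad a\in A .
\]
The first equality with $a=e_t$ gives $TV=I$. Since $T$ and $V$ are contractions, $V$ is an isometry and $T=V^*$. Use $V$ to regard $H$ as a subspace of $K$. Then, for $a\in A$, the operator $\pi(a)$ is both the compression of $\rho(a)$ to $H$ and the restriction of $\alpha(a)$ to $H$. Hence for $\xi\in H$,
\begin{equation}\label{defect}
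\begin{split}
\|\pi(m(a,a))\xi-\pi(a)^2\xi\|&=\|\alpha(a)(\rho(a)\xi-\pi(a)\xi)\|\\
&\leq\|a\|\,\|\rho(a)\xi-\pi(a)\xi\| .
\end{split}
\end{equation}

Start from a faithful nondegenerate $\pi_0$ and repeat the passage from $\pi$ to $\rho$. We obtain representations $\pi_n$ on spaces $H_0\subset H_1\subset\cdots$. Let $L$ be the completion of their union and $P_n$ the projection onto $H_n$, and let $\pi_n$ act as $0$ on $H_n^\perp$. For $a\in A$ the bounded sequence $(\pi_n(a))$ is consistent under compression. So there is a unique $\Phi(a)\in B(L)$ with $P_n\Phi(a)P_n=\pi_n(a)$ for all $n$, and $\pi_n(a)\to\Phi(a)$ strongly. Thus $\Phi$ is completely contractive, and is unital or preserves adjoints in the cases stated. It is completely isometric because its compression $\pi_0|_A$ is.

Fix $\xi\in\bigcup_kH_k$, and apply \eqref{defect} to $\pi_n$ and $\pi_{n+1}$ for large $n$. The right side tends to $0$, so $\Phi(m(a,a))\xi=\Phi(a)^2\xi$. Therefore $\Phi(m(a,a))=\Phi(a)^2$, and polarization finishes the proof.
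\end{proof}

\begin{remark}
In \cite[Theorem 2.1]{BW}, $m$ takes values in a unital operator space containing $A$ unitally. Embed that space unitally in a $C^*$-algebra $C$, and take $e_t=1$. In \cite[Theorem 2.3]{BW}, $m$ takes values in an operator algebra having a cai in $A$. Let $C$ be a $C^*$-algebra generated by that algebra; it has the same cai by Lemma \ref{jcai}. So Theorem \ref{char} contains both results.
\end{remark}

\section{Hereditary subalgebras}

A \emph{hereditary subalgebra} (HSA) of a Jordan operator algebra $A$ is a closed Jordan subalgebra $D$ which has a J-cai and satisfies $dAd\subset D$ for $d\in D$. In \cite[Theorem 3.18 (2)]{BW} these are described by convex sets of real positive elements, using support projections in $A^{**}$. Resolvents give a direct proof, but one must take the convex set in $\FF_A$ rather than in $\rr_A$ (see Remark \ref{ex}). Note that $xax=2(x\circ a)\circ x-x^2\circ a\in A$ for $x\in A^1$ and $a\in A$.

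\begin{proposition}
If $S\subset\FF_A$ is convex and nonempty, then the closure $D$ of $\{xax:x\in S,\ a\in A\}$ is the smallest HSA of $A$ containing $S$. Every HSA of $A$ is of this form.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_k\in S$, with average $z\in S$. Put $r_n=(1+nz)^{-1}$ and $u_n=1-r_n=nzr_n=nr_nz$. By Lemma \ref{inv}, $u_n\in\frac12\FF_A$. By \eqref{F}, both $x_i^*x_i$ and $x_ix_i^*$ are dominated by $\frac{2k}{n}\re(1+nz)$. Also
\[
r_n^*\re(1+nz)\,r_n=r_n\re(1+nz)\,r_n^*=\re r_n\leq1 .
\]
So $\|x_ir_n\|^2$ and $\|r_nx_i\|^2$ are at most $2k/n$. The linear space
\[
W=\{w\in A:u_nw\to w\text{ and }wu_n\to w\}
\]
therefore contains each $x_i$, each set $x_iAx_i$, the element $z$, and each $u_m$. Moreover $W\subset D$, since $w\in W$ is the limit of $u_nwu_n=z(n^2r_nwr_n)z$.

As $x_1,\dots,x_k$ were arbitrary, $D$ is a linear space which contains $S$ and has a J-cai. It is a HSA because $(xax)^2=x(ax^2a)x$ and $(xax)b(xax)=x(a(xbx)a)x$. Any HSA containing $S$ clearly contains $D$.

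Conversely, let $D'$ be a nonzero HSA and take $S=\frac12\FF_{D'}$. Theorem \ref{main} gives a partial cai $(f_s)$ for $D'$ in $S$, and $d=\lim_sf_sdf_s$ for $d\in D'$. So $D'=D$. For the zero HSA take $S=\{0\}$.
\end{proof}

\begin{remark}\label{ex}
The first assertion fails for convex subsets of $\rr_A$, which are allowed in the statement in \cite{BW}. In $A=M_3$ let $S$ be the segment joining $i(E_{12}+E_{21})$ to $i(E_{13}+E_{31})$. Its elements have real part $0$. Every $xax$ with $x\in S$ has equal $(2,3)$ and $(3,2)$ entries, so the span of these products is not $M_3$. But this span contains $E_{11}$, $E_{22}$ and $E_{33}$, and hence the identity, whereas the only HSA containing the identity is $M_3$. Thus neither the closure of these products nor their span is a HSA.
\end{remark}

\end{document}
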